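\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\sV{\mathcal{V}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Interlacers, sums of squares, and semidefinite lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forms that interlace a hyperbolic polynomial make up a convex cone, cut out by the nonnegativity of a Wronskian. We determine all degrees $d$ and numbers of variables $n$ for which this cone is always a projection of a spectrahedron. As in Hilbert's theorem on nonnegative forms, there are two infinite families and one exception: $n\le 3$, $d\le 2$, and $(n,d)=(4,3)$. In these cases the Wronskian of every interlacer is a sum of squares, which for cubic surfaces answers a question of Saunderson. In every other case we construct a strictly hyperbolic polynomial whose cone of interlacers has no semidefinite lift of any size. The smallest examples are a cubic in five variables and a quartic in four. The obstruction comes from deformations of the square of a cuspidal cubic.
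\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\R[x]_d$ be a form of degree $d$ in $x=(x_1,\dots,x_n)$ and let $e\in\R^n$ satisfy $f(e)>0$. One calls $f$ \textbf{hyperbolic} with respect to $e$ if $f(\tau e+a)\in\R[\tau]$ has only real roots for each $a\in\R^n$. It is \textbf{strictly hyperbolic} if these roots are simple whenever $a\notin\R e$. In that case the directional derivative $D_ef$ has no zero on the real projective hypersurface $\sV_\R(f)\subset\P^{n-1}(\R)$. The component $C(f,e)$ of $\{f\ne0\}$ that contains $e$ is the \textbf{hyperbolicity cone}. It is convex by a theorem of G\r{a}rding \cite{Gar}.

A spectrahedron is the solution set of a linear matrix inequality. A linear image of a spectrahedron is a \textbf{spectrahedral shadow}, and is also said to have a \emph{semidefinite lift}. These are the sets over which one can optimize by semidefinite programming. Hyperbolicity cones are spectrahedra for $n=3$ (Helton and Vinnikov \cite{HV}), for cubics in five variables (Netzer \cite{Net}), and for strictly hyperbolic polynomials (Kummer and Netzer \cite{KN}). In general they need not be spectrahedra, nor even spectrahedral shadows \cite{OAI1,OAI2}. This paper is about a larger cone attached to $f$, of which the closed hyperbolicity cone is a linear preimage.

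\begin{Def}
Let $f\in\R[x]_d$ be hyperbolic with respect to $e$. A form $g\in\R[x]_{d-1}$ with $g(e)>0$ \textbf{interlaces} $f$ if, for each $a\in\R^n$, the roots $\alpha_i$ of $f(\tau e+a)$ and the roots $\beta_i$ of $g(\tau e+a)$ are real and can be ordered so that
\[
\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_{d-1}\le\alpha_d .
\]
We write $\Int(f,e)$ for the set of these forms together with $0$. The \textbf{Wronskian} of $f$ and $g$ is the form
\[
W(f,g)\;=\;D_ef\cdot g-f\cdot D_eg .
\]
\end{Def}

Kummer, Plaumann and Vinzant \cite[\S2]{KPV} proved that for square-free $f$,
\begin{equation}\label{eq:KPV}
\begin{aligned}
\Int(f,e)\;&=\;\{g\in\R[x]_{d-1}\;:\;g\cdot D_ef\ge0\text{ on }\sV_\R(f)\}\\
&=\;\{g\in\R[x]_{d-1}\;:\;W(f,g)\ge0\text{ on }\R^n\}.
\end{aligned}
\end{equation}
If $f=f_1f_2$, where $f_2$ is the square-free part of $f$ and $f_2(e)>0$, then $\Int(f,e)=f_1\cdot\Int(f_2,e)$. They recovered $\overline{C(f,e)}$ as the set of $a$ with $D_af\in\Int(f,e)$. They then approximated it by a spectrahedral shadow, asking that the Wronskian be a sum of squares, and showed with the V\'amos polynomial that this approximation can be strict.

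The failure of one relaxation leaves open whether some other semidefinite lift exists. Saunderson \cite[\S8]{Sau} observed that $\Int(f,e)$ has a lift when $n=3$ or $d=2$, and asked about cubics in four variables \cite[Question~8.2]{Sau}. In the other direction, the polynomial of \cite{OAI2} has a cone of interlacers without a lift. With the parameters given there, its degree and number of variables both exceed $10^{10}$. Our main result settles every pair $(n,d)$.

\begin{Thm}\label{thm:main}
For positive integers $n$ and $d$, the following are equivalent:
\begin{enumerate}
\item $n\le3$, or $d\le2$, or $(n,d)=(4,3)$;
\item $W(f,g)$ is a sum of squares whenever $f\in\R[x_1,\dots,x_n]_d$ is hyperbolic with respect to $e$ and $g\in\Int(f,e)$;
\item $\Int(f,e)$ is a spectrahedral shadow whenever $f\in\R[x_1,\dots,x_n]_d$ is hyperbolic with respect to $e$;
\item $\Int(f,e)$ is a spectrahedral shadow whenever $f\in\R[x_1,\dots,x_n]_d$ is strictly hyperbolic with respect to $e$.
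\end{enumerate}
\end{Thm}

So for each $(n,d)$, either the simplest sums of squares relaxation describes all cones of interlacers, or one of these cones has no semidefinite description at all. The table records which alternative occurs.

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{c|c|c|c}
 & $d\le2$ & $d=3$ & $d\ge4$\\
\hline
$n\le3$ & sums of squares & sums of squares & sums of squares\\
$n=4$ & sums of squares & sums of squares & no lift\\
$n\ge5$ & sums of squares & no lift & no lift
\end{tabular}
\end{center}

\begin{Example}\label{ex:cubic}
In the variables $(z,\rho,x,y,v)$, the cubic
\[
f\;=\;z\,(2z\rho-2x^2-2y^2-3v^2)+2vy\,(x+\rho)-\rho\,(y^2+\rho^2)
\]
is strictly hyperbolic with respect to $e=(1,1,0,0,0)$, and $\Int(f,e)$ is not a spectrahedral shadow. This is proved in Section~\ref{sec:contact}. By contrast, $\overline{C(f,e)}$ is a spectrahedron \cite{Net,KN}. Moreover $W(f,D_af)$ is a sum of squares for every $a\in\overline{C(f,e)}$, by a theorem of Cao and Wang \cite{CW}.
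\end{Example}

The first convex semialgebraic sets without semidefinite lifts were found by Scheiderer \cite{Sch}. We use his principle that a lift produces sums of squares of algebraic functions, which can then be studied by rescaling near a point. His examples rescale at a \emph{generic} point, where these functions are analytic, and they need a linear system with many independent jets there. The cone in Example~\ref{ex:cubic} lies in a space of dimension only $15$, and we work instead at one special point, where the functions may be ramified. We therefore need a polynomial that does not become a sum of squares when roots of a variable are adjoined. Bodirsky, Kummer and Thom \cite{BKT} used this property of the Horn form to treat copositive matrices. Our polynomial is a perturbation of $(y^2-x^3)^2$, and the translates and dilates of it that we need span a space of dimension six.

In Section~\ref{sec:sos} we prove the positive part of Theorem~\ref{thm:main}. Section~\ref{sec:cusp} develops the obstruction, which makes no reference to hyperbolicity. In Section~\ref{sec:contact} we build hyperbolic polynomials to which it applies. Section~\ref{sec:cons} gives consequences for denominators and for polynomials on spheres. We do not determine the least number of variables in which a hyperbolicity cone itself can fail to have a lift.

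\section{Wronskians that are sums of squares}\label{sec:sos}

\begin{Thm}\label{thm:sos}
Suppose that $n\le3$, or $d\le2$, or $(n,d)=(4,3)$. If $f\in\R[x]_d$ is hyperbolic with respect to $e$ and $g\in\Int(f,e)$, then $W(f,g)$ is a sum of squares.
\end{Thm}

The first two cases are essentially in \cite[\S8]{Sau}, and we recall the short argument below. For the third we exchange the roles of $f$ and $g$, and regard $-f$ as a nonnegative cubic on the sphere $\sV_\R(g)$. Such cubics were given a semidefinite description by Hildebrand \cite{Hil}. We derive the version that we need from Hilbert's theorem on ternary quartics \cite{Hilbert}. Identify $\R^4$ with the space of Hermitian $2\times2$ matrices $X$.

\begin{Lemma}\label{lem:sphere}
Let $r$ be a real cubic form in $X$ that is nonnegative on the positive semidefinite matrices of rank one. Then there are vectors $b_1,\dots,b_m$, each consisting of two linear forms with complex coefficients, such that
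\[
r\;\equiv\;\sum_j b_j^*Xb_j\quad\text{modulo }(\det X).
\]
\end{Lemma}

\begin{proof}
Modulo $\det X$, the cubics in question form a closed pointed cone of dimension greater than one. Each of them is therefore a sum of boundary points of this cone. So we may assume that $r$ vanishes at some matrix of rank one. After a unitary conjugation this matrix is $\operatorname{diag}(0,1)$.

Put $u=(1,\zeta)^T$ with $\zeta\in\C$, and write
\[
r(uu^*)\;=\;\sum_{0\le i,j\le3}r_{ij}\,\zeta^i\bar\zeta^{\,j}.
\]
The zero at $\zeta=\infty$ is a minimum, so $r_{33}=r_{32}=r_{23}=0$. Hence $r(uu^*)$ is a nonnegative polynomial of degree at most four on $\C=\R^2$. By Hilbert's theorem it equals $q_1^2+q_2^2+q_3^2$ with real polynomials $q_j$ of degree at most two.

Let $\alpha_j\in\C$ be the coefficient of $\zeta^2$ in $q_j$. The monomial $\zeta^4$ does not occur in $r(uu^*)$, so $\sum\alpha_j^2=0$. This says that the real and imaginary parts of $(\alpha_1,\alpha_2,\alpha_3)$ are orthogonal and of equal length. An orthogonal transformation of $(q_1,q_2,q_3)$ makes this vector a real multiple of $(1,-i,0)$. Then neither $h_1=q_1+iq_2$ nor $h_2=q_3$ involves $\bar\zeta^2$, and $r(uu^*)=|h_1|^2+|h_2|^2$.

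Linear forms in $X$ restrict to the span of $1,\zeta,\bar\zeta,\zeta\bar\zeta$. Thus $h_j=b_j(uu^*)^*\,u$ for some vector $b_j$ of linear forms, and $|h_j|^2$ is the value of $b_j^*Xb_j$ at $X=uu^*$. The multiples of the matrices $uu^*$ are Zariski dense in $\{\det X=0\}$, which proves the congruence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
We may assume $g\ne0$. On each line $\tau e+a$, interlacing gives a partial fraction expansion
\begin{equation}\label{eq:pick}
\frac fg\;=\;c_0\tau+c-\sum_j\frac{c_j}{\tau-\beta_j},\qquad c_0>0,\quad c_j\ge0 .
\end{equation}
In particular $W(f,g)=g^2D_e(f/g)$ is nonnegative. If $d\le2$, it has degree at most two and is a sum of squares.

Let $n=3$ and $e=(1,0,0)$; this also covers $n<3$. Set $x_3=1$ and let $B(x_2)$ be the B\'ezout matrix of $f$ and $g$ with respect to $x_1$. By \eqref{eq:pick} it is positive semidefinite for all real $x_2$. Hence $B=S^TS$ for a polynomial matrix $S$, by \cite{Jak}. With $m=(1,x_1,\dots,x_1^{d-1})^T$ we get $W(f,g)=m^TBm=\|Sm\|^2$, and it remains to homogenize.

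Now let $(n,d)=(4,3)$. If $l$ is a linear form with $l(e)=0$, the operator $1+\epsilon\, lD_e$ acts on each line $\tau e+a$ by a linear map that preserves leading terms and real-rootedness. It therefore preserves interlacing, by the Hermite--Kakeya theorem \cite[\S6.3]{RS}. By Nuij \cite{Nui}, a suitable product of such operators makes $g$ strictly hyperbolic for every $\epsilon\ne0$. The cone of sums of squares is closed, so we may assume that $g$ is strictly hyperbolic. After scaling $g$ and changing coordinates, $g=\det X$ and $e=I$.

On $\{g=0\}$ we have $0\le W(f,g)=-f\cdot\tr X$. So Lemma~\ref{lem:sphere} applies to $-f$ and gives $f=\ell g-\sum b_j^*Xb_j$ with a linear form $\ell$. The adjugate $Y$ of $X$ is linear in $X$, and satisfies $Y(e)=I$ and $X=gY^{-1}$. Thus
\[
\frac fg\;=\;\ell-\sum_jb_j^*Y^{-1}b_j .
\]
Replacing $b_j$ by $b_j-Yb_j(e)$ changes only the linear form $\ell$. We may therefore assume $b_j(e)=0$ for all $j$, and then $\ell(e)=f(e)/g(e)>0$. Differentiating in the direction $e$ gives
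\[
W(f,g)\;=\;g^2\Bigl(\ell(e)+\sum_jb_j^*Y^{-2}b_j\Bigr)\;=\;\ell(e)\,g^2+\sum_j\|Xb_j\|^2 .\qedhere
\]
\end{proof}

\begin{Remark}
The case $(4,3)$ can also be deduced from \cite{CW}. The cubic $F=f+x_5g$ is hyperbolic with respect to $(e,0)$, the fifth unit vector lies in its closed hyperbolicity cone, and $W(F,\partial F/\partial x_5)=W(f,g)$. That route passes through Netzer's Clifford realizations \cite{Net}, which the proof above does not need.
\end{Remark}

\section{An obstruction from the cusp}\label{sec:cusp}

From here on $x$ and $y$ are single variables. Fix a real number $\delta\neq0$ and put
\[
K(x,y)\;=\;(y^2-x^3)^2+x^2+\delta y+1 .
\]
We give $x$ weight $2$ and $y$ weight $3$. Translating $K$ in $y$ and dilating it according to these weights produces the polynomials
\[
K_{\alpha,\beta}(x,y)\;=\;\bigl((y-\alpha)^2-x^3\bigr)^2+\beta^8x^2+\delta\beta^9(y-\alpha)+\beta^{12},
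\qquad \alpha\in\R,\ \beta>0 .
\]
The next theorem says that these cannot all be limits of functions from a spectrahedral shadow of nonnegative functions. For the application to cubics we have to let the limits be taken along surfaces in $\R^3$ that move with $\alpha$.

\begin{Thm}\label{thm:cusp}
Let $U$ be a semialgebraic neighborhood of $0$ in $\R^3$, and let $V$ be a finite-dimensional space of semialgebraic functions on $U$. Let $\mathcal C\subset V$ be a set of nonnegative functions. Suppose that for all $\alpha,\gamma\in\R$ and $\beta>0$ there is a bounded family $\phi_\lambda\in\mathcal C$, defined for small $\lambda>0$, such that
\begin{equation}\label{eq:limit}
\lim_{\lambda\to0}\;\lambda^{-12}\,\phi_\lambda\Bigl(\lambda^2x,\;\lambda^3y,\;\lambda^5\bigl(\gamma+x(y-2\alpha)\bigr)\Bigr)\;=\;K_{\alpha,\beta}(x,y)
\end{equation}
for all $(x,y)\in\R^2$. Then $\mathcal C$ is not a spectrahedral shadow.
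\end{Thm}

The proof comes at the end of the section, after three lemmas. The first restricts a sum of squares to a cubic curve, an idea that goes back to an example of Stengle \cite{Ste}.

\begin{Lemma}\label{lem:K}
For no $N\ge1$ is $K$ a sum of squares of elements of $\R[x^{1/N},y]$ whose terms have weight at most $6$.
\end{Lemma}

\begin{proof}
Suppose that $K=\sum s_j^2$ with such elements. Each has the form $s_j=c_jy^2+A_j(x)\,y+B_j(x)$ with $c_j\in\R$ and $A_j,B_j\in\R[x^{1/N}]$. On both branches $y=\pm x^{3/2}$ of the cusp, $K=O(x^2)$ as $x\to\infty$. Therefore
\[
2x^{3/2}A_j(x)\;=\;s_j(x,x^{3/2})-s_j(x,-x^{3/2})\;=\;O(x).
\]
Since $A_j$ contains no negative powers of $x$, it must vanish. So each $s_j$ is even in $y$. But $K$ is not, because $\delta\ne0$.
\end{proof}

The second lemma is the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT}, in the semialgebraic form used by Scheiderer \cite{Sch} and Fawzi \cite{Faw}. We include its proof.

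\begin{Lemma}\label{lem:factor}
Let $V$ be a finite-dimensional space of semialgebraic functions on a semialgebraic set $U$. Let $\mathcal C\subset V$ be a spectrahedral shadow consisting of nonnegative functions. Then there is a finite-dimensional space $E$ of semialgebraic functions on $U$ such that every member of $\mathcal C$ is a sum of $\dim E$ squares of elements of $E$.
\end{Lemma}

\begin{proof}
Write $\mathcal C=\pi(S)$, where $S=\{\xi:L(\xi)\succeq0\}$ is nonempty and $\pi$, $L$ are affine. Restrict to the affine hull of $S$ and remove the common kernel of the matrices $L(\xi)$. Then $L$ is positive definite somewhere. Append a constant diagonal block $1$ to $L$. By semidefinite duality, every affine function that is nonnegative on $S$ now has the form $\xi\mapsto\tr(ZL(\xi))$ with $Z\succeq0$.

For $u\in U$, apply this to the function $\xi\mapsto\pi(\xi)(u)$. The matrix $Z(u)$ can be chosen to depend semialgebraically on $u$. For $\xi\in S$ we obtain
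\[
\pi(\xi)(u)\;=\;\bigl\|Z(u)^{1/2}L(\xi)^{1/2}\bigr\|^2
\]
in the Frobenius norm. Let $E$ be the span of the entries of $Z(u)^{1/2}$. Diagonalizing a Gram matrix reduces the number of squares to $\dim E$.
\end{proof}

The third lemma is Puiseux's theorem with parameters.

\begin{Lemma}\label{lem:puiseux}
Let $h\colon(0,1)\times\R^m\to\R$ be semialgebraic. There are integers $N\ge1$ and $M\ge0$ with the following properties.
\begin{enumerate}
\item[a)] There are semialgebraic functions $h_j$ on $\R^m$ such that, for each $u\in\R^m$, we have $h(\lambda,u)=\sum_{j\ge-M}h_j(u)\lambda^{j/N}$ for all sufficiently small $\lambda>0$.
\item[b)] For all $u_0$ in a dense open subset of $\R^m$, the function $\tau^Mh(\tau^N,u)$ extends from $\tau>0$ to an analytic function in a neighborhood of $(0,u_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functions $h(\cdot,u)$ satisfy nonzero polynomial equations of bounded degree. So their Puiseux expansions have bounded ramification and bounded pole order. The coefficients are obtained successively as limits and are therefore semialgebraic in $u$. This proves (a). Part (b) is due to Paw{\l}ucki \cite{Paw}.
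\end{proof}

We will use repeatedly that a pointwise bounded sequence in a finite-dimensional space of functions is bounded in that space. Indeed, finitely many evaluations span the dual space.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Suppose that $\mathcal C$ is a spectrahedral shadow. Let $E$ be given by Lemma~\ref{lem:factor}, with basis $h_1,\dots,h_m$. We take two limits, first in $\lambda$ and then in $\beta$.

\medskip
\emph{The limit in $\lambda$.} Extend the $h_i$ by zero outside $U$. By Lemma~\ref{lem:puiseux}(a), there are semialgebraic functions $h_{ij}$ on $\R^3$ with
\begin{equation}\label{eq:expand}
h_i(\lambda^2x,\lambda^3y,\lambda^5v)\;=\;\sum_{j=-M}^{6N}h_{ij}(x,y,v)\,\lambda^{j/N}+o(\lambda^6)
\end{equation}
at each point $(x,y,v)$. Let $E'$ be the span of these finitely many functions $h_{ij}$. This space does not depend on $\alpha$, $\beta$ or $\gamma$. Put
\[
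E_{\alpha,\gamma}\;=\;\bigl\{\,h\bigl(x,\,y,\,\gamma+x(y-2\alpha)\bigr)\;:\;h\in E'\,\bigr\}.
\]
We claim that $K_{\alpha,\beta}$ is a sum of $m$ squares from $E_{\alpha,\gamma}$, for all $\alpha,\gamma\in\R$ and $\beta>0$.

Write $\phi_\lambda=\sum_{j=1}^ms_{j,\lambda}^2$ with $s_{j,\lambda}\in E$. The family $\phi_\lambda$ is bounded, so the coefficients of the $s_{j,\lambda}$ in the basis $h_i$ are bounded. Hence \eqref{eq:expand} gives elements $s'_{j,\lambda}\in E_{\alpha,\gamma}$ with
\[
\lambda^{-6}\,s_{j,\lambda}\Bigl(\lambda^2x,\;\lambda^3y,\;\lambda^5\bigl(\gamma+x(y-2\alpha)\bigr)\Bigr)\;=\;s'_{j,\lambda}(x,y)+o(1)
\]
at each point $(x,y)$. By \eqref{eq:limit}, the $s'_{j,\lambda}$ are pointwise bounded as $\lambda\to0$. They therefore converge in $E_{\alpha,\gamma}$ along some sequence $\lambda\to0$, and the squares of their limits add up to $K_{\alpha,\beta}$. This proves the claim.

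\medskip
\emph{The limit in $\beta$.} Apply Lemma~\ref{lem:puiseux}(b) to a basis of $E'$, with $x$ as the small variable and $(y,v)$ as parameters. We obtain new integers $N$ and $M$ and a point $(\alpha,\gamma)$ such that $\tau^Mh(\tau^N,y,v)$ is analytic near $(0,\alpha,\gamma)$ for all $h\in E'$. Fix this point and write $x=\tau^N$. The surface $v=\gamma+x(y-2\alpha)$ passes through $(0,\alpha,\gamma)$. So there is a box
\[
\Omega\;=\;\{(\tau,y)\;:\;0<\tau<\tau_0,\ |y-\alpha|<\tau_0\}
\]
on which every element of $E_{\alpha,\gamma}$ equals $\tau^{-M}$ times a function analytic near $\overline\Omega$. Let $E''$ be the space of those restrictions to $\Omega$ that are bounded. Its elements have no pole along $\tau=0$, so they are analytic near $\overline\Omega$.

By the claim, $K_{\alpha,\beta}=\sum_{j=1}^m s_{j,\beta}^2$ on $\Omega$ with $s_{j,\beta}\in E_{\alpha,\gamma}$. For $\beta\le1$ the left side is uniformly bounded on $\Omega$. Hence the $s_{j,\beta}$ lie in a bounded subset of $E''$, and their Taylor series at $(0,\alpha)$ satisfy uniform estimates. Give $\tau$ weight $2/N$ and split off the terms of weight at most $6$ in $\tau$ and $y-\alpha$. For each $x>0$ and $y\in\R$ we get
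\[
\beta^{-6}\,s_{j,\beta}(\beta^2x,\;\alpha+\beta^3y)\;=\;p_{j,\beta}(x,y)+o(1)\qquad(\beta\to0),
\]
where $p_{j,\beta}\in\R[x^{1/N},y]$ has only terms of weight at most $6$. The squares of the left sides add up to
\[
\beta^{-12}K_{\alpha,\beta}(\beta^2x,\;\alpha+\beta^3y)\;=\;K(x,y).
\]
So the $p_{j,\beta}$ are pointwise bounded, and they converge along some sequence $\beta\to0$. Their limits write $K$ as a sum of squares of the kind excluded by Lemma~\ref{lem:K}.
\end{proof}

\section{Interlacers with one point of contact}\label{sec:contact}

\begin{Thm}\label{thm:nolift}
Suppose that $d=3$ and $n\ge5$, or that $d\ge4$ and $n\ge4$. Then there is a form $f$ of degree $d$ in $n$ variables, strictly hyperbolic with respect to a point $e$, such that $\Int(f,e)$ is not a spectrahedral shadow.
\end{Thm}

We choose an interlacer $g_0$ first. Then we build $f$ so that the two real hypersurfaces meet at a single point, with prescribed contact. For forms close to $g_0$, interlacing $f$ becomes a local condition at that point.

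\begin{Lemma}\label{lem:contact}
Let $g_0$ be strictly hyperbolic of degree $d-1$ with respect to $e$, and let $f$ be a form of degree $d$ with $f(e)>0$. Suppose that $f\cdot D_eg_0\le0$ on $\sV_\R(g_0)$, with equality only at a point $p$, and that $D_ef(p)\ne0$. Then $f$ is strictly hyperbolic with respect to $e$, and $g_0\cdot D_ef>0$ on $\sV_\R(f)\setminus\{p\}$.
\end{Lemma}

\begin{proof}
On a line $\tau e+a$ with $a\notin\R e$, the roots $\beta_j$ of $g_0$ are simple. The hypotheses say that $f/g_0$ has an expansion of the form \eqref{eq:pick}. Such a function has no nonreal zeros, because its imaginary part has the sign of $\operatorname{Im}\tau$. So $f$ is hyperbolic. The expansion also shows that $D_e(f/g_0)>0$ wherever $g_0\ne0$. The only common real zero of $f$ and $g_0$ is $p$. At every other point of $\sV_\R(f)$ we get $g_0\cdot D_ef=g_0^2\,D_e(f/g_0)>0$. Thus $D_ef$ has no zero on $\sV_\R(f)$.
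\end{proof}

Name the $n$ variables $(z,\rho,x,y,v)$, where $v=(v_1,\dots,v_{n-4})$. Put
\[
e=(1,1,0,\dots,0),\qquad p=(1,0,0,\dots,0),\qquad t=\tfrac12(z+\rho),\qquad s=z\rho-x^2-y^2-\|v\|^2 .
\]
Then $s$ is a Lorentz form, $\sV_\R(s)$ is a sphere through $p$, and $D_es=2t$. Let $h$ be the form of degree $d-3$ obtained by multiplying the quadrics $s+jt^2$ for $1\le j\le\lfloor (d-3)/2\rfloor$, together with a factor $t$ if $d$ is even. We have $s<0$ on $\sV_\R(h)$, and $h>0$ wherever $s=0$ and $t>0$. Therefore
\[
g_0\;=\;s\cdot h
\]
is strictly hyperbolic with respect to $e$.

We often work in the chart $z=1$. There the sphere is $\rho=x^2+y^2+\|v\|^2$, and its only point outside the chart is $(0,1,0,\dots,0)$. For real parameters $a$ and $c$ put
\[
q\;=\;(y-a)^2-x\rho .
\]
We define a vector $w$ and a polynomial $R_{a,c}$ in two cases.

\medskip
\emph{Cubics.} For $d=3$ let $w_1=v_1-c-x(y-2a)-y\rho$, let $w_i=v_i$ for $i\ge2$, and put
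\begin{equation}\label{eq:R3}
R_{a,c}\;=\;q^2+\|w\|^2+(\rho-x^2-y^2)\bigl((y-2a)^2+\rho^2\bigr).
\end{equation}
The terms of degree four cancel. Indeed, with $T=y-2a$ we have $q=a^2+yT-x\rho$ and $(xT+y\rho)^2+(yT-x\rho)^2=(x^2+y^2)(T^2+\rho^2)$. Hence
\begin{equation}\label{eq:R3b}
\begin{aligned}
R_{a,c}\;=\;&\rho\,(T^2+\rho^2)-2(v_1-c)(xT+y\rho)+2a^2(yT-x\rho)\\
&+(v_1-c)^2+a^4+\textstyle\sum_{i\ge2}v_i^2 .
\end{aligned}
\end{equation}

\medskip
\emph{Higher degree.} For $d\ge4$ let $w=v$ and put
\begin{equation}\label{eq:R4}
R_{a,c}\;=\;q^2+2\|v\|^2+\rho^4+\rho^d-\kappa\, s^2D_eh ,
\end{equation}
where $\kappa$ is a large constant to be chosen. Here $c$ plays no role.

\medskip
In both cases $R_{a,c}$ has degree $d$, and
\begin{equation}\label{eq:lower}
\deg\,(R_{a,c}-R_{0,0})\;\le\;d-1 .
\end{equation}
Let $r$ be the form of degree $d$ that homogenizes $R_{0,0}$, and set
\[
f\;=\;z\,g_0-\epsilon\, r .
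\]

\begin{Lemma}\label{lem:f}
If $\kappa$ is large and $\epsilon>0$ is then chosen small enough, the following hold.
\begin{enumerate}
\item[a)] The form $f$ is strictly hyperbolic with respect to $e$, $D_ef(p)>0$, and $g_0\cdot D_ef>0$ on $\sV_\R(f)\setminus\{p\}$.
\item[b)] On a neighborhood $U_p$ of $p$ in $\sV_\R(f)$, the functions $(x,y,v)$ are coordinates, $s\ge0$, and $0\le\rho=O(x^2+y^2+\|v\|^2)$.
\item[c)] On $U_p$ we have $R_{a,c}\ge q^2+\|w\|^2$ for all $a$ and $c$.
\end{enumerate}
For $d=3$, any $\epsilon$ with $0<\epsilon<1$ will do.
\end{Lemma}

\begin{proof}
(a) We first show that $r\ge0$ on $\{s=0,\ t>0\}$, with equality only at multiples of $p$. At $(0,1,0,\dots,0)$ the form $r$ is positive. In the chart $z=1$, nonnegativity is visible in \eqref{eq:R3} and \eqref{eq:R4}, because $\rho-x^2-y^2=\|v\|^2$ on the sphere. For $d\ge4$, a zero has $\rho=0$ and so equals $p$. For $d=3$, a zero with $\rho>0$ would satisfy $v=0$, $y(x+\rho)=0$ and $y^2=x\rho$. The last equation gives $x\ge0$. Then $y=0$ and $x=0$, which contradicts $\rho>0$.

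On $\{s=0,\ t>0\}$ we have $D_eg_0=2th>0$. On $\sV_\R(h)$, which is empty for $d=3$, we have $D_eg_0=s\,D_eh$. The last term of \eqref{eq:R4} contributes $-\kappa s^3(D_eh)^2>0$ to $r\cdot D_eg_0$ there, and by compactness it dominates for large $\kappa$. So $f\cdot D_eg_0=-\epsilon\, r\cdot D_eg_0$ is nonpositive on $\sV_\R(g_0)$ and vanishes only at $p$.

The form $r$ is singular at $p$, so $\nabla f(p)=h(p)\nabla s(p)$ and $D_ef(p)>0$. Finally, $f(e)>0$ for small $\epsilon$, and $f(e)=1-\epsilon$ when $d=3$. Now Lemma~\ref{lem:contact} applies.

(b) The tangent hyperplane of $\sV_\R(f)$ at $p$ is $\rho=0$. This gives the coordinates and the upper bound on $\rho$. By (a) we have $g_0\ge0$ near $p$. So $s\ge0$, and then $\rho\ge x^2+y^2+\|v\|^2$.

(c) For $d=3$, the last term of \eqref{eq:R3} is nonnegative by (b). Let $d\ge4$. Since $y^2\le\rho$, the equation $sh=\epsilon r$ shows that close to $p$,
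\begin{equation}\label{eq:s}
0\;\le\;s\;\le\;\frac{4\epsilon}{h(p)}\,\bigl(\rho^2+\|v\|^2\bigr).
\end{equation}
For small $\epsilon$ it follows that $\kappa s^2|D_eh|\le\rho^4+\|v\|^2$ near $p$. Shrinking $U_p$ gives the claim.
\end{proof}

Next we show that the terms of lower weight in $K_{\alpha,\beta}$ can be added without losing nonnegativity.

\begin{Lemma}\label{lem:estimate}
After shrinking $U_p$, there is a constant $\delta>0$ such that
\[
\delta\, b^9|y-a|\;\le\;q^2+\|w\|^2+b^8x^2+b^{12}
\]
on $U_p$ whenever $0<b\le1$ and $a^2+c^2\le b^4$.
\end{Lemma}

\begin{proof}
Put $Y=y-a$. We write $\lesssim$ for an inequality up to a constant that is independent of $a$, $b$, $c$ and of the point of $U_p$. The definition of $w$ gives $\|v\|\lesssim\|w\|+|c|+|x|+|y|$. By Lemma~\ref{lem:f}(b), it follows that
\[
\rho\;\lesssim\;x^2+Y^2+\|w\|^2+b^4 .
\]
Substitute this into $Y^2\le|q|+|x|\rho$. If $U_p$ is small, the multiple of $|x|Y^2$ on the right is at most $Y^2/2$. Since $w$ is bounded, we obtain
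\[
Y^2\;\lesssim\;|q|+\|w\|+b^4|x|+|x|^3 .
\]
Let $\Lambda=q^2+\|w\|^2+b^8x^2+b^{12}$. Each of $|q|$, $\|w\|$, $b^4|x|$ and $b^6$ is at most $\Lambda^{1/2}$. Therefore
\[
b^{18}Y^2\;\lesssim\;(b^6)^3\bigl(|q|+\|w\|+b^4|x|\bigr)+b^6\bigl(b^4|x|\bigr)^3\;\lesssim\;\Lambda^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolift}]
Let $f$, $U_p$ and $\delta$ be as in Lemmas~\ref{lem:f} and~\ref{lem:estimate}, with $U_p$ open and so small that $D_ef>0$ on it. By \eqref{eq:KPV}, every element of $\Int(f,e)$ is nonnegative on $U_p$ in the chart $z=1$.

Fix $\alpha,\gamma\in\R$ and $\beta>0$. For $\lambda>0$ put $a=\lambda^3\alpha$, $b=\lambda\beta$ and $c=\lambda^5\gamma$. By \eqref{eq:lower}, the polynomial
\[
\epsilon^{-1}g_0+(R_{a,c}-R_{0,0})+b^8x^2+\delta b^9(y-a)+b^{12}
\]
is the dehomogenization of a form $g_\lambda$ of degree $d-1$. On $\sV_\R(f)\cap\{z=1\}$ we have $g_0=\epsilon R_{0,0}$, and so
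\begin{equation}\label{eq:glambda}
g_\lambda\;=\;R_{a,c}+b^8x^2+\delta b^9(y-a)+b^{12}\qquad\text{on }U_p .
\end{equation}
For small $\lambda$ we have $b\le1$ and $a^2+c^2\le b^4$. Then $g_\lambda\ge0$ on $U_p$ by Lemmas~\ref{lem:f}(c) and~\ref{lem:estimate}. As $\lambda\to0$, the form $g_\lambda$ tends to $\epsilon^{-1}g_0$. So $g_\lambda\cdot D_ef$ is eventually positive on the compact set $\sV_\R(f)\setminus U_p$. By \eqref{eq:KPV}, $g_\lambda\in\Int(f,e)$ for all small $\lambda$.

Define a semialgebraic map $\iota$ from a neighborhood of $0\in\R^3$ to $U_p$, using the coordinates $(x,y,v)$:
\[
\iota(x,y,u)\;=\;\begin{cases}(x,y,u,0,\dots,0)&\text{if }d=3,\\ (x,y,0,\dots,0)&\text{if }d\ge4.\end{cases}
\]
Let $\mathcal C=\{g\circ\iota:g\in\Int(f,e)\}$. This is a linear image of $\Int(f,e)$, and it consists of nonnegative semialgebraic functions. We check \eqref{eq:limit} for the bounded family $\phi_\lambda=g_\lambda\circ\iota$. Fix $(x,y)\in\R^2$ and evaluate at the point
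\[
\iota\Bigl(\lambda^2x,\;\lambda^3y,\;\lambda^5\bigl(\gamma+x(y-2\alpha)\bigr)\Bigr).
\]
There $\rho=O(\lambda^4)$ by Lemma~\ref{lem:f}(b). For $d=3$, equation \eqref{eq:R3b} gives $s=\epsilon R_{0,0}=O(\lambda^{10})$. For $d\ge4$, the bound \eqref{eq:s} gives $s=O(\lambda^8)$. In both cases the definition of $s$ now shows that $\rho=\lambda^4x^2+O(\lambda^6)$. Hence
\[
q\;=\;\lambda^6\bigl((y-\alpha)^2-x^3\bigr)+O(\lambda^8).
\]
For $d=3$ we have $w_1=-\lambda^3y\rho=O(\lambda^7)$, and the last term of \eqref{eq:R3} is $(v_1^2+s)(T^2+\rho^2)=O(\lambda^{16})$. For $d\ge4$, all terms of \eqref{eq:R4} other than $q^2$ are $O(\lambda^{16})$. So $R_{a,c}=q^2+O(\lambda^{14})$, and \eqref{eq:glambda} yields \eqref{eq:limit}.

By Theorem~\ref{thm:cusp}, the set $\mathcal C$ is not a spectrahedral shadow. Hence neither is $\Int(f,e)$.
\end{proof}

Taking $n=5$, $d=3$ and $\epsilon=1/2$, and multiplying $f$ by $2$, gives the cubic of Example~\ref{ex:cubic}.

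\begin{proof}[Proof of Theorem~\ref{thm:main}]
($1\Rightarrow2$) This is Theorem~\ref{thm:sos}.

($2\Rightarrow3$) Write $f=f_1f_2$, where $f_2$ is the square-free part of $f$ and $f_2(e)>0$. We have $W(f_1f_2,f_1g_2)=f_1^2\,W(f_2,g_2)$. So by \eqref{eq:KPV} and (2), the cone $\Int(f,e)$ consists of the multiples $g$ of $f_1$ for which $W(f,g)$ is a sum of squares. The Wronskian is linear in $g$, and the cone of sums of squares is a spectrahedral shadow. Hence so is $\Int(f,e)$.

($3\Rightarrow4$) This is a special case.

($4\Rightarrow1$) This is Theorem~\ref{thm:nolift}.
\end{proof}

For a square-free cubic surface the lift is explicit: $g\in\Int(f,e)$ exactly when the quartic $W(f,g)$ has a positive semidefinite $10\times10$ Gram matrix.

\section{Denominators and spheres}\label{sec:cons}

Kummer, Plaumann and Vinzant \cite[\S3]{KPV} strengthen their relaxation by multiplying the Wronskian by powers of the sum of the squares of the variables. For the full cone of interlacers, no fixed multiplier makes it exact outside the cases of Theorem~\ref{thm:main}(1).

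\begin{Cor}
Let $f$ be as in Theorem~\ref{thm:nolift}. For every nonzero nonnegative form $\sigma$ there is an interlacer $g$ of $f$ such that $\sigma\cdot W(f,g)$ is not a sum of squares.
\end{Cor}

\begin{proof}
Otherwise \eqref{eq:KPV} would identify $\Int(f,e)$ with the set of $g$ for which $\sigma\cdot W(f,g)$ is a sum of squares. That set is a spectrahedral shadow.
\end{proof}

Lemma~\ref{lem:sphere} explained the exceptional pair $(4,3)$ through cubics on the two-sphere. Our construction shows that this case is exceptional among spheres as well.

\begin{Cor}
Let $m,d\ge1$. The cone of polynomials of degree at most $d$ that are nonnegative on the unit sphere in $\R^{m+1}$ is a spectrahedral shadow if and only if $m=1$, or $d\le2$, or $(m,d)=(2,3)$.
\end{Cor}

\begin{proof}
The three positive cases follow from the Fej\'er--Riesz theorem, the S-lemma, and Lemma~\ref{lem:sphere}, respectively.

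In the other cases put $n=m+2$ and use the notation of Section~\ref{sec:contact}. The cone in question is linearly isomorphic to the cone of forms of degree $d$ that are nonnegative on $\{s=0,\ t>0\}$. We saw that $r$ belongs to it and vanishes on the sphere only at $p$. Now take $U_p$ to be a small neighborhood of $p$ in the sphere. Since $s=0$ there, Lemma~\ref{lem:f}(b,c) and Lemma~\ref{lem:estimate} hold on $U_p$.

The right side of \eqref{eq:glambda}, homogenized to degree $d$, is therefore nonnegative on $U_p$ for small $\lambda$. It tends to $r$, so it is eventually nonnegative on the whole sphere. The computation of the limit \eqref{eq:limit} is unchanged, and Theorem~\ref{thm:cusp} applies.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} classifies pairs $(n,d)$, not individual polynomials. Every pair admits polynomials whose cone of interlacers has a lift, such as products of linear forms. Our examples are built around a degenerate point of contact. We do not know whether the cone of interlacers of a general hyperbolic cubic in five variables is a spectrahedral shadow.
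\end{Remark}

\end{document}
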